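# Policy Optimization of Mixed $\mathcal H_2/\mathcal H_\infty$ Control with Output Feedback: A Sharp Order Threshold for Global Optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pai, Watanabe, Tang and Zheng recently proved that mixed $\mathcal H_2/\mathcal H_\infty$ control has no spurious stationary points under static state feedback with positive definite data. We determine how far this benign landscape extends to general plants and dynamic output feedback. Let the plant have $n$ states, $r_u$ cost-free inputs and $r_y$ noise-free measurements, and let the policy have order $q$. If $\max(r_u,r_y)=n$, *every stationary point is globally optimal*, with no assumption on the data. In general, *every local minimum is globally optimal* once $q\ge n-r_u-r_y+\min(1,r_u,r_y)$, under a condition on the two channels that holds, for instance, when the $\mathcal H_2$ control weight is positive definite. In both cases, optimality holds among policies of all orders. Counterexamples for every nontrivial $(n,r_u,r_y,q)$ show that neither threshold can be lowered and that the channel condition cannot be dropped.

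## 1 Introduction

Mixed $\mathcal H_2/\mathcal H_\infty$ design seeks good average performance from a controller that also meets a worst-case gain specification. In the formulation of Bernstein and Haddad [1], one minimizes a Riccati-based bound on the $\mathcal H_2$ cost over controllers that satisfy an $\mathcal H_\infty$ bound. The problem can be convexified [2], but it is nonconvex in the controller parameters, which are the variables that policy search updates.

Pai, Watanabe, Tang and Zheng [3, Theorem 3] showed that every stationary point is nevertheless globally optimal under static state feedback. They require the noise covariance, both control weights and the $\mathcal H_\infty$ state weight to be positive definite. The original problem in [1], however, has partial measurements and dynamic controllers. In that setting even the linear quadratic Gaussian (LQG) cost has suboptimal stationary points [4], so the question becomes one about local minima. Zheng and Tang [5] recently excluded spurious local minima for regular, full-order LQG control.

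This paper treats the mixed problem for every measurement structure and every policy order.

### 1.1 Our contributions

Let $r_u$ and $r_y$ count the independent cost-free inputs and noise-free measurements, and set

$$q^\star:=n-r_u-r_y+\min(1,r_u,r_y).\tag{1}$$

1. **Stationary points.** If $\max(r_u,r_y)=n$, every stationary point is optimal among policies of all orders (Theorem 1). This contains [3, Theorem 3] and removes all of its assumptions on the data.
2. **Local minima.** If $q\ge q^\star$ and Assumption 1 below holds, every local minimum is optimal among policies of all orders (Theorem 2). This covers the full-order problem of [1], singular problems, and orders below $n$. The full-order theorem of [5] is the special case with no $\mathcal H_\infty$ channel and $r_u=r_y=0$.
3. **Sharpness.** Both results are best possible for every $(n,r_u,r_y,q)$, apart from the trivial case $q=r_u=r_y=0$ (Theorem 3).

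The resulting classification is as follows.

| Regime | Spurious stationary points | Spurious local minima under Assumption 1 | Spurious local minima in general |
|---|---|---|---|
| $\max(r_u,r_y)=n$ | none | none | none |
| $\max(r_u,r_y)<n$ and $q\ge q^\star$ | possible | none | possible |
| $q<q^\star$ | possible | possible | possible |

### 1.2 Related work

**Mixed $\mathcal H_2/\mathcal H_\infty$ control.** The state-feedback landscape was studied in [6] for one channel and in [3] for two. Zhou, Glover, Bodenheimer and Doyle [7] interpreted the dual of the mixed cost as a worst case over causal disturbances. Our Lemma 1 is a transposed form of that interpretation. Noise-free measurements are known to lower the order needed for $\mathcal H_\infty$ synthesis [8]. When $r_u,r_y\ge1$, the inequality $q\ge q^\star$ has the form of Kimura's pole assignment condition [9]. These last two results concern the existence of controllers rather than the landscape.

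**Policy optimization in control.** Stationary points of full-order LQG are optimal if they are minimal [4] or nondegenerate [10]. Changing a nonminimal realization can expose descent directions [11]. Zheng and Tang [5] combine this idea with a frequency-domain optimality residual, which also appears in [12]. We adopt both ideas. For discrete-time $\mathcal H_2$ state feedback, [13] removes definiteness assumptions by restricting to the reachable subspace, and we use that observation in Theorem 1.

The arguments of [5] concern hidden modes of the controller. In singular problems, degeneracy can involve plant and controller states together, even when the controller is minimal. We handle it with an interpolation lemma and a dimension count in the closed-loop state space.

### 1.3 Paper outline

Section 2 formulates the problem, and Section 3 develops an optimality certificate. Section 4 states the main results. Section 5 proves the result on local minima, and Section 6 presents the basic counterexamples. Section 7 concludes. The remaining proofs are in the appendices.

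**Notations.** $\mathcal{RH}_\infty$ is the set of proper stable real-rational matrices, and $\mathcal{RH}_2$ is its strictly proper part. For transfer matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\mathcal H_2$. For constant matrices they are the Frobenius inner product and norm. The index $i$ ranges over $\{2,\infty\}$.

## 2 Preliminaries

### 2.1 System dynamics and policies

Consider a plant with state $x\in\mathbb R^n$:

$$\dot x=Ax+Bu+B_ww,\qquad z_i=C_ix+D_iu,\qquad y=Cx+D_ww.\tag{2}$$

No rank, controllability or observability condition is imposed. With $D:=\left[\begin{smallmatrix}D_2\\ D_\infty\end{smallmatrix}\right]$, define

$$r_u:=\dim(B\ker D),\qquad r_y:=\dim(C^\top\ker D_w^\top).$$

We call $(n,r_u,r_y)$ the *type* of the plant. State feedback has $r_y=n$, and regular output feedback has $r_u=r_y=0$.

A policy of order $q\ge0$ is $\dot\xi=A_K\xi+B_Ky$, $u=C_K\xi+D_Ky$, with $\xi\in\mathbb R^q$. The closed loop must have no feedthrough from $w$ to $z_i$, so the policy space is the linear space

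$$\mathcal V_q:=\left\{\mathsf K=\begin{bmatrix}D_K&C_K\\B_K&A_K\end{bmatrix}\ \middle|\ DD_KD_w=0\right\}.$$

Put $N:=n+q$ and

$$\bar A=\operatorname{diag}(A,0_{q\times q}),\qquad\bar B=\operatorname{diag}(B,I_q),\qquad\bar C=\operatorname{diag}(C,I_q),$$

$$\bar B_w=\begin{bmatrix}B_w\\0\end{bmatrix},\qquad\bar D_w=\begin{bmatrix}D_w\\0\end{bmatrix},\qquad\bar C_i=[\,C_i\ \ 0\,],\qquad\bar D_i=[\,D_i\ \ 0\,].$$

The closed-loop maps from $w$ to $z_i$ are $\mathbf T_i(\mathsf K)=\mathcal C_i(sI-\mathcal A)^{-1}\mathcal B$, where

$$\mathcal A=\bar A+\bar B\mathsf K\bar C,\qquad\mathcal B=\bar B_w+\bar B\mathsf K\bar D_w,\qquad\mathcal C_i=\bar C_i+\bar D_i\mathsf K\bar C.$$

### 2.2 Policy optimization for mixed design

For $\beta>0$, the feasible set is

$$\mathcal K_{\beta,q}:=\{\mathsf K\in\mathcal V_q\mid\mathcal A\text{ is Hurwitz and }\|\mathbf T_\infty(\mathsf K)\|_{\mathcal H_\infty}<\beta\}.$$

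We use the bounded real lemma [14, Corollary 13.24]. For Hurwitz $\mathcal A$, it states that $\|\mathbf T_\infty\|_{\mathcal H_\infty}<\beta$ if and only if

$$\mathcal AX+X\mathcal A^\top+\beta^{-2}X\mathcal C_\infty^\top\mathcal C_\infty X+\mathcal B\mathcal B^\top=0\tag{3}$$

has a symmetric solution for which $\tilde{\mathcal A}:=\mathcal A+\beta^{-2}X\mathcal C_\infty^\top\mathcal C_\infty$ is Hurwitz. This solution is unique and satisfies $X\succeq0$. The mixed cost and its optimal value are

$$J(\mathsf K):=\operatorname{tr}(\mathcal C_2X\mathcal C_2^\top),\qquad J^\star:=\inf_{q\ge0}\ \inf_{\mathsf K\in\mathcal K_{\beta,q}}J(\mathsf K).$$

The derivative of (3) with respect to $X$ is the invertible Lyapunov operator of $\tilde{\mathcal A}$. By the implicit function theorem, $\mathcal K_{\beta,q}$ is open in $\mathcal V_q$, and $J$ is real analytic in the policy and in the plant data. Taking $z_\infty=0$ gives the $\mathcal H_2$ cost.

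Let $\mathbf G_i:=C_i(sI-A)^{-1}B+D_i$. The following condition is assumed only where stated.

**Assumption 1.** There is a proper rational matrix $\mathbf M$, not necessarily stable, such that $\mathbf G_\infty=\mathbf M\mathbf G_2$.

It holds if $D_2$ has full column rank, with $\mathbf M=\mathbf G_\infty(D_2^\top\mathbf G_2)^{-1}D_2^\top$. It also holds, for any $D_2$, when $z_\infty$ is a linear function of $z_2$. This includes the single-channel and pure $\mathcal H_2$ problems.

### 2.3 Problem statement

A stationary point or local minimizer of $J$ on $\mathcal K_{\beta,q}$ is *spurious* if another policy in $\mathcal K_{\beta,q}$ has lower cost. We ask for which types and orders such points can occur. Our positive results compare with policies of all orders, whereas our counterexamples compare with policies of the same order.

## 3 Basic Landscape Properties

Throughout this section, fix $\mathsf K\in\mathcal K_{\beta,q}$. The proofs are in Appendix A.

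### 3.1 An optimality certificate

Put $L:=\beta^{-2}X\mathcal C_\infty^\top$, so that $\tilde{\mathcal A}=\mathcal A+L\mathcal C_\infty$. For $\boldsymbol\Delta\in\mathcal{RH}_2$, let

$$\varphi(\mathsf K,\boldsymbol\Delta):=\|\mathbf T_2(\mathsf K)+\boldsymbol\Delta\mathbf T_\infty(\mathsf K)\|^2-\beta^2\|\boldsymbol\Delta\|^2 .$$

**Lemma 1.** *We have $J(\mathsf K)=\max_{\boldsymbol\Delta}\varphi(\mathsf K,\boldsymbol\Delta)$, with the maximum attained at $\boldsymbol\Delta_{\mathsf K}:=\mathcal C_2(sI-\tilde{\mathcal A})^{-1}L$. In particular, $J$ depends only on $\mathbf T_2$ and $\mathbf T_\infty$.*

Write $\bar u=(u,\dot\xi)$ and $\bar y=(y,\xi)$, and inject a signal $v$ through $\bar u=\mathsf K\bar y+v$. Then $z_i=\mathbf T_iw+\mathbf U_iv$ and $\bar y=\mathbf Vw+\mathbf Pv$, where

$$\mathbf U_i=\mathcal C_i(sI-\mathcal A)^{-1}\bar B+\bar D_i,\qquad\mathbf V=\bar C(sI-\mathcal A)^{-1}\mathcal B+\bar D_w,\qquad\mathbf P=\bar C(sI-\mathcal A)^{-1}\bar B.$$

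Let $\Gamma\succeq0$ solve

$$\tilde{\mathcal A}^\top\Gamma+\Gamma\tilde{\mathcal A}+\mathcal C_2^\top\mathcal C_2=0.\tag{4}$$

With $\tilde B:=\bar B+L\bar D_\infty$, define

$$E:=\bar D_2^\top\mathcal C_2+\tilde B^\top\Gamma,\qquad F:=X\bar C^\top+\mathcal B\bar D_w^\top,\qquad\mathbf H:=E(sI-\tilde{\mathcal A})^{-1}F.$$

**Lemma 2.**

1. *If $\mathbf H=0$, then every feasible $\mathsf K'$ of any order satisfies*
$$J(\mathsf K')\ge J(\mathsf K)+\big\|\mathbf T_2(\mathsf K')-\mathbf T_2(\mathsf K)+\boldsymbol\Delta_{\mathsf K}\big(\mathbf T_\infty(\mathsf K')-\mathbf T_\infty(\mathsf K)\big)\big\|^2.\tag{5}$$
2. *The derivative of $J$ in a direction $\delta\in\mathcal V_q$ is $J'(\mathsf K;\delta)=2\langle EF,\delta\rangle$.*
3. *Let $\Theta\in\mathcal V_q$ satisfy either (a) $\Theta\mathbf V=0$ or (b) $\mathbf U_2\Theta=0$ and $\mathbf U_\infty\Theta=0$. For small $|\tau|$, we have $J(\mathsf K+\tau\Theta)=J(\mathsf K)$ and*
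$$J'(\mathsf K+\tau\Theta;\delta)=2\langle EF,\delta\rangle+2\sum_{k\ge1}\tau^k\langle\mathbf H,\mathbf Q_k\rangle,\tag{6}$$
*where $\mathbf Q_k=(\Theta\mathbf P)^k\delta$ in case (a) and $\mathbf Q_k=\delta(\mathbf P\Theta)^k$ in case (b).*

Thus the gradient involves only the first Markov parameter of $\mathbf H$, while the certificate requires all of them to vanish.

### 3.2 Geometry of stationary points

Let $\mathcal U:=\ker D\times\mathbb R^q$ and $\mathcal Y:=\ker D_w^\top\times\mathbb R^q$. Define the subspaces

$$\mathcal Z:=\bar B\,\mathcal U,\qquad\mathcal M:=\bar C^\top\mathcal Y$$

of $\mathbb R^N$. Their dimensions are $r_u+q$ and $r_y+q$.

A matrix $gh^\top$ lies in $\mathcal V_q$ whenever $g\in\mathcal U$ or $h\in\mathcal Y$. Moreover, $g^\top E=(\bar Bg)^\top\Gamma$ for $g\in\mathcal U$, and $Fh=X\bar C^\top h$ for $h\in\mathcal Y$. By Lemma 2(2), every stationary point therefore satisfies

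$$b^\top\Gamma F=0\quad(b\in\mathcal Z),\qquad EXc=0\quad(c\in\mathcal M).\tag{7}$$

Let $\mathcal R:=\operatorname{im}X$, and let $\mathcal N$ be the largest $\mathcal A$-invariant subspace of $\ker\mathcal C_2\cap\ker\mathcal C_\infty$.

**Lemma 3.**

1. *$\mathcal R$ is invariant under $\mathcal A$ and $\tilde{\mathcal A}$, and it contains $\operatorname{im}\mathcal B$ and $\operatorname{im}F$.*
2. *$\mathcal N$ and $\ker\Gamma$ are invariant under $\tilde{\mathcal A}$, and $\mathcal N\subseteq\ker\Gamma\subseteq\ker E$.*
3. *Under Assumption 1, $\mathcal Z\cap\ker\Gamma=\mathcal Z\cap\mathcal N$.*

## 4 No Spurious Stationary Points or Local Minima

### 4.1 Stationary points

**Theorem 1.** *Suppose $\max(r_u,r_y)=n$. For any $\beta>0$ and $q\ge0$, every stationary point $\mathsf K\in\mathcal K_{\beta,q}$ satisfies (5). In particular, $J(\mathsf K)=J^\star$.*

**Proof.** By Lemma 2(1), it suffices to find an $\tilde{\mathcal A}$-invariant subspace that contains $\operatorname{im}F$ and lies in $\ker E$. If $r_y=n$, then $\mathcal M=\mathbb R^N$, so (7) gives $EX=0$ and we take $\mathcal R$. If $r_u=n$, then $\mathcal Z=\mathbb R^N$, so (7) gives $\Gamma F=0$ and we take $\ker\Gamma$. The other required properties are in Lemma 3. ∎

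The setting of [3] is $y=x$ and $q=0$. There, Theorem 1 allows singular noise covariances, singular weights and cross terms. It also shows that no dynamic policy improves on a stationary gain.

### 4.2 Local minima

An *escape direction* at $\mathsf K$ is a rank-one $\Theta\in\mathcal V_q$ such that, for all sufficiently small $\tau\neq0$, the policy $\mathsf K+\tau\Theta$ has cost $J(\mathsf K)$ and is not stationary. A local minimizer has no escape direction, because nearby points of equal cost are also local minimizers.

**Theorem 2.** *Suppose Assumption 1 holds and $q\ge q^\star$. For any $\beta>0$, every stationary point $\mathsf K\in\mathcal K_{\beta,q}$ either satisfies (5) or has an escape direction. In particular, every local minimizer satisfies $J(\mathsf K)=J^\star$.*

The proof is in Section 5. The order $q=n$ always suffices, and so does $q=n-r_y$, the order of a reduced-order observer.

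The bound (5) also gives uniqueness, which [3] proves in the single-channel case.

**Corollary 1.** *In the setting of Theorem 2, suppose $\mathbf G_2$ has full column normal rank and $\mathbf G_w:=C(sI-A)^{-1}B_w+D_w$ has full row normal rank. Then all local minimizers have the same transfer function. Under the assumptions of [3], the two-channel problem has at most one stationary gain.*

**Proof.** Let $\mathsf K$ and $\mathsf K'$ be local minimizers. They have equal cost, so the squared norm in (5) vanishes. Assumption 1 gives $\mathbf T_\infty(\mathsf K')-\mathbf T_\infty(\mathsf K)=\mathbf M(\mathbf T_2(\mathsf K')-\mathbf T_2(\mathsf K))$. The matrix $I+\boldsymbol\Delta_{\mathsf K}\mathbf M$ equals $I$ at infinity and is thus invertible, so $\mathbf T_2(\mathsf K')=\mathbf T_2(\mathsf K)$.

Let $\mathbf K$ be the transfer function of a policy and $\mathbf G:=C(sI-A)^{-1}B$. Then $\mathbf T_2$ is a fixed matrix plus $\mathbf G_2\mathbf K(I-\mathbf G\mathbf K)^{-1}\mathbf G_w$, so it determines $\mathbf K$ under the rank conditions. In [3] these conditions hold, and stationary gains are minimizers by Theorem 1. ∎

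### 4.3 Sharpness

If $q=r_u=r_y=0$, no admissible policy affects the closed loop. In every other case, Theorems 1 and 2 are best possible.

**Theorem 3.** *Let $n\ge1$, $0\le r_u,r_y\le n$ and $q\ge0$, with $q+r_u+r_y\ge1$. Each of the following plants can be chosen of type $(n,r_u,r_y)$, for a suitable $\beta$.*

1. *If $q<q^\star$, there is a minimal plant that satisfies Assumption 1 and has a spurious local minimizer of order $q$.*
2. *If $\max(r_u,r_y)<n$, there is a plant that satisfies Assumption 1 and has a spurious stationary point of order $q$.*
3. *If $\max(r_u,r_y)<n$, there is a plant, not required to satisfy Assumption 1, that has a spurious local minimizer of order $q$.*

The proof is in Appendix B and builds on the examples of Section 6. By part 3, no amount of overparameterization can replace Assumption 1.

## 5 Analysis via Cost-Preserving Directions

### 5.1 Constructing an escape direction

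Fix $\mathsf K\in\mathcal K_{\beta,q}$. Let $\mathcal F$ be the set of matrices

$$(\sigma I-\mathcal A)^{-1}\qquad\text{and}\qquad(\sigma I-\mathcal A)^{-1}(\sigma'I-\mathcal A)^{-1},\qquad\operatorname{Re}\sigma>0,\ \operatorname{Re}\sigma'>0.$$

**Lemma 4.** *Suppose $\mathbf H\ne0$. Let $\mathcal U'\subseteq\mathcal U$ and $\mathcal Y'\subseteq\mathcal Y$ be subspaces such that either*

- *(a) $h^\top\mathbf V=0$ for all $h\in\mathcal Y'$, or*
- *(b) $\mathbf U_2g=0$ and $\mathbf U_\infty g=0$ for all $g\in\mathcal U'$.*

*If $\mathsf K$ has no escape direction, then there is a $\Phi\in\mathcal F$ such that $h^\top\bar C\Phi\bar Bg=0$ for all $h\in\mathcal Y'$ and $g\in\mathcal U'$.*

**Proof.** We assume that no such $\Phi$ exists and construct an escape direction. Let $\Sigma$ be the set of eigenvalues of $-\tilde{\mathcal A}$. Call a scalar $\psi\in\mathcal{RH}_2$ *separating* if it is injective on $\Sigma$ and neither $\psi$ nor $\psi'$ vanishes at a point of $\Sigma$.

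By the resolvent identity, $h^\top\mathbf Pg$ is separating exactly when finitely many forms $h^\top\bar C\Phi\bar Bg$, with $\Phi\in\mathcal F$, are nonzero. None of these polynomials vanishes identically on $\mathcal Y'\times\mathcal U'$. Hence $\psi_0:=h_0^\top\mathbf Pg_0$ is separating for some $h_0\in\mathcal Y'$ and $g_0\in\mathcal U'$.

Being separating is an open condition, and $\mathbf H\neq0$. We can therefore choose $g$ near $g_0$ and $h$ near $h_0$, not restricted to the subspaces, such that $f:=g^\top\mathbf Hh\ne0$ and both $h_0^\top\mathbf Pg$ and $h^\top\mathbf Pg_0$ are separating.

- In case (a), put $\Theta=gh_0^\top$, $\delta=g_0h^\top$ and $\psi=h_0^\top\mathbf Pg$.
- In case (b), put $\Theta=g_0h^\top$, $\delta=gh_0^\top$ and $\psi=h^\top\mathbf Pg_0$.

In both cases $\Theta,\delta\in\mathcal V_q$, and Lemma 2(3) applies with $\mathbf Q_k=\psi^{k-1}\psi_0\,gh^\top$. Thus $\langle\mathbf H,\mathbf Q_k\rangle=\langle f,\psi^{k-1}\psi_0\rangle$.

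For a stable strictly proper rational $\phi$, possibly with complex coefficients, the residue theorem gives

$$\langle f,\phi\rangle:=\frac1{2\pi}\int_{\mathbb R}f(-\mathrm j\omega)\phi(\mathrm j\omega)\,d\omega=-\sum_{\sigma\in\Sigma}\operatorname*{Res}_{s=\sigma}f(-s)\phi(s).$$

This depends only on the derivatives of $\phi$ of order less than $N$ at the points of $\Sigma$.

The function $\psi$ takes distinct values on $\Sigma$ and is a local coordinate at each of its points. Hermite interpolation therefore gives a polynomial $p$ such that $p(\psi)-f/\psi_0$ vanishes to order $N$ on $\Sigma$. It follows that

$$\langle f,p(\psi)\psi_0\rangle=\|f\|^2>0.$$

So some coefficient $\langle\mathbf H,\mathbf Q_k\rangle$ is nonzero. The power series (6) is then nonzero for all small $\tau\ne0$, and $\Theta$ is an escape direction. ∎

### 5.2 Proof of Theorem 2

Let $\mathsf K$ be stationary with no escape direction. By Lemma 2(1), it suffices to show that $\mathbf H=0$. Suppose that $\mathbf H\ne0$.

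Put $\mathcal W:=\mathcal M^\perp$ and $\mathcal S:=\mathcal R\cap\mathcal N$. By Lemma 3, $\mathcal S$ is invariant under both $\mathcal A$ and $\tilde{\mathcal A}$. For a subspace $\mathcal X\subseteq\mathbb R^N$, define

$$d(\mathcal X):=\dim(\mathcal Z\cap\mathcal X)-\dim(\mathcal W\cap\mathcal X).$$

Then $d(\mathbb R^N)=q+r_u+r_y-n$. Every $\Phi\in\mathcal F$ is invertible and maps each $\mathcal A$-invariant subspace onto itself. Subspaces are complexified whenever $\Phi$ acts on them.

**Step 1: Unreachable states.** Take $\mathcal U'=\mathcal U$ and $\mathcal Y'=\{h\in\mathcal Y\mid\bar C^\top h\perp\mathcal R\}$. Condition (a) of Lemma 4 holds, since $\mathcal R$ is $\mathcal A$-invariant and contains $\operatorname{im}\mathcal B$. Also, $\bar C^\top\mathcal Y'=(\mathcal W+\mathcal R)^\perp$.

Lemma 4 gives a $\Phi$ with $\Phi\mathcal Z\subseteq\mathcal W+\mathcal R$, and hence $\Phi(\mathcal Z+\mathcal R)\subseteq\mathcal W+\mathcal R$. Comparing dimensions yields

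$$d(\mathbb R^N)\le d(\mathcal R).\tag{8}$$

**Step 2: Unobservable states.** Take $\mathcal U'=\{g\in\mathcal U\mid\bar Bg\in\mathcal S\}$ and $\mathcal Y'=\mathcal Y$. Condition (b) holds because $\mathcal S\subseteq\mathcal N$. Lemma 4 gives a $\Phi$ with $\Phi(\mathcal Z\cap\mathcal S)\subseteq\mathcal W\cap\mathcal S$. Thus

$$d(\mathcal S)\le0.\tag{9}$$

**Step 3: Stationarity.** Define

$$\mathcal X_1:=X\mathcal M+(\mathcal W\cap\mathcal S),\qquad\mathcal X_2:=\{x\in\mathcal R\mid b^\top\Gamma x=0\text{ for all }b\in\mathcal Z\cap\mathcal R\}.$$

We have $X\mathcal M=F\mathcal Y\subseteq\operatorname{im}F$ and $\mathcal S\subseteq\mathcal R\cap\ker\Gamma$. So (7) and Lemma 3 give

$$\mathcal X_1\subseteq\mathcal X_2,\qquad\operatorname{im}F\subseteq\mathcal X_2,\qquad\mathcal X_1\subseteq\ker E.\tag{10}$$

If $c\in\mathcal M$ and $Xc\in\mathcal W$, then $c^\top Xc=0$ and so $Xc=0$. The sum defining $\mathcal X_1$ is therefore direct. Moreover,

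$$\dim X\mathcal M=\dim\mathcal M-\dim(\mathcal M\cap\mathcal R^\perp)=\dim\mathcal R-\dim(\mathcal W\cap\mathcal R).$$

Consequently,

$$\dim\mathcal X_1=\dim\mathcal R-\dim(\mathcal W\cap\mathcal R)+\dim(\mathcal W\cap\mathcal S).$$

For $b\in\mathcal Z\cap\mathcal R$, the functional $x\mapsto b^\top\Gamma x$ vanishes on $\mathcal R$ exactly when $\Gamma b=0$, as one sees by taking $x=b$. By Lemma 3(3), this means $b\in\mathcal Z\cap\mathcal S$. Consequently,

$$\dim\mathcal X_2=\dim\mathcal R-\dim(\mathcal Z\cap\mathcal R)+\dim(\mathcal Z\cap\mathcal S).$$

Combining these formulas with (8)–(10), we obtain

$$0\le\dim\mathcal X_2-\dim\mathcal X_1=d(\mathcal S)-d(\mathcal R)\le n-r_u-r_y-q.$$

If $r_u,r_y\ge1$, the right side is negative because $q\ge q^\star$, which is a contradiction. Otherwise it is at most zero, and $\mathcal X_1=\mathcal X_2$.

**Step 4: Invariance when $r_u=0$ or $r_y=0$.** We claim that $\tilde{\mathcal A}\mathcal X_1\subseteq\mathcal X_2$. Since $\tilde{\mathcal A}\mathcal S\subseteq\mathcal S\subseteq\mathcal X_2$ and $\tilde{\mathcal A}\mathcal R\subseteq\mathcal R$, it suffices to show that

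$$b^\top\Gamma\tilde{\mathcal A}Xc=0\qquad(b\in\mathcal Z,\ c\in\mathcal M).\tag{11}$$

If $r_y=0$, then $c\in\{0\}\times\mathbb R^q$. With $h=\mathsf K^\top\bar B^\top c$, we have $\mathcal A^\top c=\bar C^\top h$ and $\mathcal B^\top c=\bar D_w^\top h$. Equation (3) gives

$$\tilde{\mathcal A}Xc=-(X\mathcal A^\top+\mathcal B\mathcal B^\top)c=-Fh,$$

and (11) follows from (7).

If $r_u=0$, then $b\in\{0\}\times\mathbb R^q$. With $g=\mathsf K\bar Cb$, we have $\tilde{\mathcal A}b=\tilde Bg$ and $\mathcal C_2b=\bar D_2g$. Equation (4) gives $b^\top\Gamma\tilde{\mathcal A}=-g^\top E$, and (11) again follows from (7).

Thus $\mathcal X_1=\mathcal X_2$ is $\tilde{\mathcal A}$-invariant. By (10), it contains $\operatorname{im}F$ and lies in $\ker E$. This forces $\mathbf H=0$, a contradiction. ∎

## 6 Counterexamples

**Example 1 (Below the threshold).** Let $\beta^2=4/3$, and consider the plant

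$$\dot x_1=x_2+w,\qquad\dot x_2=-\tfrac25x_2+u,\qquad y=-x_1-\tfrac25x_2,\qquad z_2=x,\qquad z_\infty=x_2.$$

It has type $(2,1,1)$ and satisfies Assumption 1, with $q^\star=1$. Take $u=ky$ with $k\in(0,\frac14)\cup(4,\infty)$, and put

$$\alpha=\tfrac25(1+k),\qquad\nu=\sqrt{\alpha^2-k}=\tfrac15\sqrt{(4k-1)(k-4)}.$$

Substitution into (3) verifies that

$$\mathcal A=\begin{bmatrix}0&1\\-k&-\alpha\end{bmatrix},\qquad X=\frac23\begin{bmatrix}(2\alpha-\nu)/k&-1\\-1&2(\alpha-\nu)\end{bmatrix},\qquad\tilde{\mathcal A}=\begin{bmatrix}0&1/2\\-k&-\nu\end{bmatrix}.$$

Both $\mathcal A$ and $\tilde{\mathcal A}$ are Hurwitz. So $k$ is feasible, and its cost is

$$J_0(k)=\frac23\left(\frac\alpha k+\frac1{\alpha+\nu}+\frac{2k}{\alpha+\nu}\right).$$

On $(0,\frac14)$ we have $\alpha/k>2$ and $\alpha+\nu<1$, so $J_0>2$. Also, $J_0\to\infty$ as $k\downarrow0$, and $J_0'\to+\infty$ as $k\uparrow\frac14$. On the other hand, $J_0\to29/15<2$ as $k\to\infty$. Hence there are $0<k_-<k_+<\frac14$ and $k_1>4$ with

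$$J_0(k_1)<\min_{[k_-,k_+]}J_0<\min\{J_0(k_-),J_0(k_+)\}.\tag{12}$$

Since $J_0$ is analytic, it has a strict local minimizer $k_0\in(k_-,k_+)$ with $J_0(k_0)>J_0(k_1)$.

By continuity, feasibility on $[k_-,k_+]\cup\{k_1\}$ and (12) persist under either of two small changes. Appending $\varepsilon u$ to $z_2$ gives type $(2,0,1)$. Adding a new noise $\varepsilon w'$ to $y$ gives type $(2,1,0)$. The same conclusion therefore holds for these types.

**Example 2 (Without Assumption 1).** Fix any $q\ge1$ and $\beta=2$. With $w_1,u_1\in\mathbb R$ and $w_2,u_2\in\mathbb R^q$, let

$$\dot x=-x+w_1,\qquad y=(w_1,w_2),\qquad z_2=(8x,\ u_1-x),\qquad z_\infty=u_2.$$

The type is $(1,0,0)$, and admissibility forces $D_K=0$. Write a policy as

$$\dot\xi=A_K\xi+by_1+B'y_2,\qquad u_1=c^\top\xi,\qquad u_2=C'\xi,$$

and let $\mathbf K_{jl}$ be its transfer function from $y_l$ to $u_j$.

Let $\mathsf K_0$ be given by $A_K=-I$, $B'=C'=I$ and $b=c=0$. It is feasible, and its cost is $65/2$ because $X$ is block diagonal. The policy $u_1=y_1/(s+1)$, $u_2=0$ can be realized with order $q$ and costs $32$.

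To bound $J$ near $\mathsf K_0$, apply Lemma 1 with the first row of $\boldsymbol\Delta$ equal to $2\mathbf K_{21}(1)^\top/(s+1)$ and the second row zero. Use $\langle 1/(s+1),\phi\rangle=\phi(1)$ and discard nonnegative terms. This gives

$$J(\mathsf K)-\tfrac{65}2\ \ge\ 8\|\mathbf K_{21}(1)\|^2+\|\mathbf K_{12}\|^2-2\mathbf K_{11}(1).$$

The right side is a quadratic form in $(b,c)$ whose coefficients depend continuously on $(A_K,B',C')$. At $\mathsf K_0$ the form is $2\|b\|^2+\frac12\|c\|^2-c^\top b$, which is positive definite. It remains so nearby, and $\mathsf K_0$ is a spurious local minimizer.

## 7 Conclusions

We have determined the plant types and policy orders for which mixed $\mathcal H_2/\mathcal H_\infty$ control is free of spurious stationary points or spurious local minima. The first property holds exactly when the whole state is measured without noise or actuated without cost. Under Assumption 1, the second holds exactly from order $q^\star$ on.

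As with [3, Theorem 3], these results concern the open feasible set. They do not assert that the infimum is attained or that a particular algorithm converges. Example 1 also uses the $\mathcal H_\infty$ constraint, so for the pure $\mathcal H_2$ cost we have shown sharpness only when $r_u=r_y=0$.

## Appendix A: Proofs in Section 3

### A.1 Proof of Lemma 1

Equation (3) reads $\tilde{\mathcal A}X+X\mathcal A^\top+\mathcal B\mathcal B^\top=0$, so

$$X=\int_0^\infty e^{\tilde{\mathcal A}t}\mathcal B\mathcal B^\top e^{\mathcal A^\top t}\,dt.\tag{13}$$

The identity $(sI-\tilde{\mathcal A})^{-1}=\big(I+(sI-\tilde{\mathcal A})^{-1}L\mathcal C_\infty\big)(sI-\mathcal A)^{-1}$ gives

$$\mathbf T:=\mathbf T_2+\boldsymbol\Delta_{\mathsf K}\mathbf T_\infty=\mathcal C_2(sI-\tilde{\mathcal A})^{-1}\mathcal B,$$

$$\mathbf U:=\mathbf U_2+\boldsymbol\Delta_{\mathsf K}\mathbf U_\infty=\mathcal C_2(sI-\tilde{\mathcal A})^{-1}\tilde B+\bar D_2.\tag{14}$$

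Let $\boldsymbol\Delta\in\mathcal{RH}_2$ have impulse response $\Delta(t)$. By (13),

$$\langle\mathbf T,\boldsymbol\Delta\mathbf T_\infty\rangle=\int_0^\infty\big\langle\mathcal C_2e^{\tilde{\mathcal A}t}X\mathcal C_\infty^\top,\Delta(t)\big\rangle\,dt=\beta^2\langle\boldsymbol\Delta_{\mathsf K},\boldsymbol\Delta\rangle.$$

So $\boldsymbol\Delta_{\mathsf K}$ is a critical point of the quadratic function $\varphi(\mathsf K,\cdot)$. This function is concave because $\|\mathbf T_\infty\|_{\mathcal H_\infty}<\beta$. Using (13) once more, its maximum is

$$\|\mathbf T\|^2-\langle\mathbf T,\boldsymbol\Delta_{\mathsf K}\mathbf T_\infty\rangle=\langle\mathbf T,\mathbf T_2\rangle=\operatorname{tr}(\mathcal C_2X\mathcal C_2^\top).\qquad∎$$

### A.2 Proof of Lemma 2

For $\mathbf Q\in\mathcal{RH}_\infty$ with $\mathbf Q(\infty)\in\mathcal V_q$, the product $\mathbf U\mathbf Q\mathbf V$ is strictly proper. Put $\ell(\mathbf Q):=\langle\mathbf T,\mathbf U\mathbf Q\mathbf V\rangle$.

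Regard the impulse responses of $\mathbf U,\mathbf Q,\mathbf V$ as measures $dU,dQ,dV$ on $[0,\infty)$, with the feedthrough terms as atoms at zero. By (4), (13) and (14),

$$\int dU(t)^\top\,\mathcal C_2e^{\tilde{\mathcal A}t}=E,\qquad\int e^{\tilde{\mathcal A}t}\mathcal B\,dV(t)^\top=F.$$

Fubini's theorem therefore gives

$$\begin{aligned}\ell(\mathbf Q)&=\iiint\big\langle\mathcal C_2e^{\tilde{\mathcal A}(t_1+t_2+t_3)}\mathcal B,\ dU(t_1)\,dQ(t_2)\,dV(t_3)\big\rangle\\&=\langle EF,\mathbf Q(\infty)\rangle+\langle\mathbf H,\mathbf Q-\mathbf Q(\infty)\rangle.\end{aligned}\tag{15}$$

Closing the loop $v=\boldsymbol\delta\bar y$ changes $\mathbf T_i$ to

$$\mathbf T_i+\mathbf U_i\mathbf Q\mathbf V,\qquad\mathbf Q=\boldsymbol\delta(I-\mathbf P\boldsymbol\delta)^{-1}.\tag{16}$$

*Part 1.* Let $\mathsf K'$ be feasible with transfer function $\mathbf K'$, and take $\boldsymbol\delta=\operatorname{diag}(\mathbf K',-I_q)-\mathsf K$. The resulting system is the closed loop of $\mathsf K'$ together with the decoupled modes $\dot\xi=-\xi$. It is internally stable, so $\mathbf Q\in\mathcal{RH}_\infty$. Also, $\mathbf Q(\infty)=\boldsymbol\delta(\infty)\in\mathcal V_q$. By Lemma 1,

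$$J(\mathsf K')\ge\varphi(\mathsf K',\boldsymbol\Delta_{\mathsf K})=J(\mathsf K)+2\ell(\mathbf Q)+\|\mathbf U\mathbf Q\mathbf V\|^2.$$

If $\mathbf H=0$, then $EF=0$ as well, and $\ell=0$ by (15). This gives (5).

*Parts 2 and 3.* Part 2 is the case $\Theta=0$ of part 3. In either case (a) or (b), formula (16) with $\boldsymbol\delta=\tau\Theta$ shows that $\mathsf K+\tau\Theta$ has the same maps $\mathbf T_i$ as $\mathsf K$. It therefore has the same cost.

The smooth function $J-\varphi(\cdot,\boldsymbol\Delta_{\mathsf K})$ is nonnegative and vanishes at $\mathsf K+\tau\Theta$, so its derivative vanishes there. Differentiating (16) gives

$$J'(\mathsf K+\tau\Theta;\delta)=2\ell\big((I-\tau\Theta\mathbf P)^{-1}\delta\,(I-\tau\mathbf P\Theta)^{-1}\big).$$

In case (a), the right factor can be dropped because $(I-\tau\mathbf P\Theta)^{-1}\mathbf V=\mathbf V$. In case (b), the left factor can be dropped because $\mathbf U(I-\tau\Theta\mathbf P)^{-1}=\mathbf U$. For small $|\tau|$, the strictly proper part of the remaining Neumann series converges in $\mathcal H_2$. Applying (15) yields (6). ∎

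### A.3 Proof of Lemma 3

*Part 1.* Suppose $Xc=0$. Multiplying (3) by $c^\top$ and $c$ gives $\mathcal B^\top c=0$. Multiplying (3) by $c$ then gives $X\mathcal A^\top c=0$. So $\mathcal R$ contains $\operatorname{im}\mathcal B$ and is $\mathcal A$-invariant. The other claims follow because $\operatorname{im}L\subseteq\mathcal R$.

*Part 2.* By (4), $\ker\Gamma$ is the largest $\tilde{\mathcal A}$-invariant subspace of $\ker\mathcal C_2$, so it lies in $\ker E$. On $\mathcal N$ we have $\tilde{\mathcal A}=\mathcal A$. Hence $\mathcal N$ is $\tilde{\mathcal A}$-invariant and lies in $\ker\Gamma$.

*Part 3.* We have

$$\mathbf U_i=[\,\mathbf G_i\ \ 0\,]\big(I-\mathsf K\bar C(sI-\bar A)^{-1}\bar B\big)^{-1}.$$

Under Assumption 1, it follows that

$$\mathbf U_\infty=\mathbf M\mathbf U_2,\qquad\mathbf U=(I+\boldsymbol\Delta_{\mathsf K}\mathbf M)\mathbf U_2.\tag{17}$$

The factor $I+\boldsymbol\Delta_{\mathsf K}\mathbf M$ is invertible, since it equals $I$ at infinity.

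Let $b=\bar Bg\in\ker\Gamma$ with $g\in\mathcal U$. By (14), $\mathbf Ug=\mathcal C_2(sI-\tilde{\mathcal A})^{-1}b=0$. Then (17) gives $\mathcal C_i(sI-\mathcal A)^{-1}b=\mathbf U_ig=0$ for both $i$, so $b\in\mathcal N$. The reverse inclusion follows from part 2. ∎

## Appendix B: Proof of Theorem 3

We use three ways to add a scalar state $x'$ to a plant. Each increases $n$ by one and preserves Assumption 1, stationarity, local minimality and spuriousness.

- **(P1)** Add $\dot x'=-x'+w'$ and append $x'$ to $z_2$. The Riccati solution becomes $\operatorname{diag}(X,\frac12)$, so every cost increases by $\frac12$. A minimal plant remains minimal.
- **(P2)** Add either $\dot x'=-x'+u'$, or $\dot x'=-x'$ with a new measurement $y'=x'$. This raises $r_u$ or $r_y$, respectively, by one. The new row or column of the policy affects neither feasibility nor cost.
- **(P3)** Add $\dot x'=u'$ and $y'=x'$. This raises both $r_u$ and $r_y$ by one. The order-$(q-1)$ problem for the new plant is identical to the order-$q$ problem for the old one.

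### B.1 Part 1 when $r_u=r_y=0$

Here $1\le q<n$. Let $y=w\in\mathbb R^q$, $z_\infty=0$ and $z_2=u-(\mathbf F_0+\mathbf F_\lambda)w$, where

$$\mathbf F_0=\frac{I_q}{s+1},\qquad\mathbf F_\lambda=\frac{\sqrt{2\lambda}}{s+\lambda}\,e_1e_1^\top,\qquad\lambda>1.$$

A minimal realization has type $(q+1,0,0)$. A policy with transfer function $\mathbf K$ has cost

$$J=\|\mathbf K-\mathbf F_0\|^2+1-2\sqrt{2\lambda}\;e_1^\top(\mathbf K-\mathbf F_0)(\lambda)\,e_1.$$

Work on the slice $B_K=I$, in a small closed ball around $(A_K,C_K)=(-I,I)$. The first term vanishes only at the center. The last term is $O(\lambda^{-1/2})$ uniformly on the ball. For large $\lambda$, the minimum over the ball is therefore interior, and its value tends to $1$.

Every nearby policy is mapped continuously into the slice by the similarity $\xi\mapsto B_K^{-1}\xi$, which preserves the cost. So this point is a local minimizer in $\mathcal K_{\beta,q}$. However, the order-$q$ policy

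$$\operatorname{diag}\Big(\frac{\sqrt{2\lambda}}{s+\lambda},\ \frac{I_{q-1}}{s+1}\Big)$$

costs $\frac12$. Applying (P1) gives the required $n$.

### B.2 Part 1 when $r_u+r_y\ge1$

Take as base plant the version of Example 1 of type $(2,\min(r_u,1),\min(r_y,1))$. Denote its input and measurement by $u_0$ and $y_0$, and keep $J_0,k_0,k_1$ as in that example. Add three decoupled blocks:

$$\begin{aligned}&\dot x_a=-x_a+w_a,\quad y_a=w_a,&&\dim x_a=q,\\&\dot x_b=-x_b+w_b,\quad y_b=x_b,&&\dim x_b=\max(r_y-1,0),\\&\dot x_c=-x_c+u_c,&&\dim x_c=\max(r_u-1,0).\end{aligned}$$

Add also an input $u_a\in\mathbb R^q$, and append $\rho e$ to $z_2$, where $e:=(u_a-x_a,\ x_c)$ and $\rho>0$.

This plant is minimal, satisfies Assumption 1, and has the required $r_u$ and $r_y$. The inequality $q<q^\star$ says exactly that it has at most $n$ states. By (P1), it suffices to find a spurious local minimizer for it.

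Neither the feasible set nor $X$ depends on $\rho$. Thus $J=J^{(0)}+\rho^2J^{(e)}$, where $J^{(0)}$ and $J^{(e)}$ are the mixed costs of the base output and of $e$. By Lemma 1, $J^{(e)}$ vanishes exactly when the closed-loop map from $w$ to $e$ is zero.

Let $\mathsf K(k)$ be the order-$q$ policy

$$\dot\xi=-\xi+y_a,\qquad u_0=ky_0,\qquad u_a=\xi,\qquad u_c=0.$$

It has $J^{(e)}=0$ and $J^{(0)}=J_0(k)$. As in B.1, it suffices to work on the slice where the block of $B_K$ multiplying $y_a$ equals $I_q$.

*Claim.* On this slice, $\mathsf K(k_0)$ is a strict local minimizer of $J^{(0)}$ subject to $J^{(e)}=0$.

The open-loop map from $w$ to $y$ has full row normal rank, and hence so does the closed-loop map. Also, $x_a=y_a/(s+1)$. Therefore $J^{(e)}=0$ forces the policy to realize $u_a=y_a/(s+1)$ and $u_c=0$ as identities of transfer functions. On the slice, these identities give $\dot\xi=-\xi+y_a$, $u_a=\xi$ and $u_c=0$.

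The remaining input has the form $u_0=ky_0+\mathbf f\,(w_a,w_b)$. Here the transfer row $\mathbf f$ vanishes only if the policy is $\mathsf K(k)$. Apply Lemma 1 with the maximizer $\boldsymbol\Delta$ of the base plant under the gain $k$. This gives

$$J^{(0)}\ge J_0(k)+\|\mathbf U\mathbf f\|^2,$$

where $\mathbf U$ is the column (14) of the base plant. It is nonzero by (17). Since $k_0$ is a strict local minimizer of $J_0$, the claim follows.

Choose a small closed feasible ball around $\mathsf K(k_0)$ in the slice on which this strict minimality holds. Let $\mathsf K_\rho$ minimize $J$ over the ball. Then

$$J^{(0)}(\mathsf K_\rho)+\rho^2J^{(e)}(\mathsf K_\rho)\le J_0(k_0).$$

As $\rho\to\infty$, every limit point of $\mathsf K_\rho$ has $J^{(e)}=0$ and $J^{(0)}\le J_0(k_0)$. By the claim, it equals $\mathsf K(k_0)$.

For large $\rho$, the point $\mathsf K_\rho$ is therefore interior to the ball and is a local minimizer. Its cost tends to $J_0(k_0)$, which exceeds $J_0(k_1)=J(\mathsf K(k_1))$. So it is spurious.

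### B.3 Parts 2 and 3

Let $j:=\min(r_u,r_y)$. If $q+j=0$, then $q<q^\star=n-\max(r_u,r_y)$, and part 1 gives both claims.

Otherwise, start from a plant of type $(1,0,0)$ with policies of order $q+j\ge1$.

- For part 3, use Example 2.
- For part 2, use $\dot x=-x+w$, $y=w$, $z_2=u-x$ and $z_\infty=0$. The policy $(A_K,B_K,C_K)=(-I,0,0)$ is stationary, because its transfer function is bilinear in $(B_K,C_K)$. It costs $\frac12$, whereas $u=y/(s+1)$ costs zero. Saddles of this kind were identified in [4].

Apply (P3) $j$ times and then (P2) $|r_u-r_y|$ times. The resulting plant has type $(1+\max(r_u,r_y),\,r_u,\,r_y)$, and the policy has order $q$. Since $1+\max(r_u,r_y)\le n$, applying (P1) completes the construction. ∎
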